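\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\uf}{\underline{f}}
\newcommand{\ul}{\underline{\ell}}

\title{Perfect Space-Time Codes for Any Number of Antennas from a Single Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A space-time code is perfect if it combines full rate, full diversity,
a non-vanishing determinant, unitary shaping and uniform transmitted
energy. Elia, Sethuraman and Kumar proved that perfect codes exist for
every number $n$ of transmit antennas and every delay divisible by $n$.
We give a short proof that uses one prime $p$ and has no case
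distinctions. Adding a constant to the Gaussian periods of $p$ produces
the unitary generator matrix, and reducing a code-matrix to the field
with $p$ elements shows that it is invertible. The proof treats QAM and
HEX constellations together. It also covers HEX when $4$ divides $n$,
which the original construction does not.
\end{abstract}

\section{Introduction}

\subsection{Definition of Perfect Codes}
Let $\omega$ be a primitive $m$th root of unity, with $m=4$ for QAM and
$m=3$ for HEX. A constellation $\mathcal A$ is a finite subset of a
translate of $\Z[\omega]$, with mean zero. An $n\times T$ linear code
sends a vector $\uf$ of independent symbols, each uniform on
$\mathcal A$, to a matrix $X(\uf)$ that depends linearly on $\uf$.
Following \cite{ORBV,ESK}, the code is \emph{perfect} if it has the
following properties.
\begin{itemize}
\item \emph{Full rate.} The vector $\uf$ consists of $nT$ symbols.
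\item \emph{Full diversity.} The difference $\Delta X$ of any two
distinct code-matrices has rank $n$.
\item \emph{Non-vanishing determinant.} Before SNR normalization,
$\det(\Delta X\Delta X^\dag)\ge\delta$ for a constant $\delta>0$ that
does not depend on $\mathcal A$.
\item \emph{Good shaping.} The map from $\uf$ to the vector of entries
of $X(\uf)$ is unitary.
\item \emph{Uniform energy.} All entries of $X(\uf)$ have the same
average energy.
\end{itemize}
Oggier, Rekaya, Belfiore and Viterbo \cite{ORBV} introduced these codes
and built them for $n=2,3,4,6$ from cyclic division algebras (CDA)
\cite{SRS}. Their non-norm element $\gamma$ is a root of unity, a choice
that is possible in no other dimension $n\geq2$ \cite{BO}.

\subsection{New results}
\subsubsection{The existence theorem}
We give a new proof of the following result.

\begin{thm}\label{thm:main}
For every $n\ge2$ and every multiple $T$ of $n$, there are explicit
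$n\times T$ perfect codes over QAM and over HEX. For $T=n$ they come
from a CDA over $\Q(\omega)$ with a non-norm element of unit magnitude.
\end{thm}

The number of receive antennas is arbitrary, since it does not enter the
construction. Theorem~\ref{thm:main} is due to Elia, Sethuraman and Kumar
\cite{ESK}, apart from the case of HEX with $4\mid n$. Their proof
handles the odd part of $n$ and its power of two in separate fields. For
the odd part they extend a lattice construction of Erez \cite{Erez,BOV}
from prime degree to odd degree, and they join the two parts by a
Kronecker product. The element $\gamma$ comes from a second prime,
obtained from Dirichlet's theorem and shown to be inert in the
compositum. The norm criterion for cyclic algebras then gives full
diversity.

Simpler non-norm elements were found later \cite{GX,LCC}, but these
results do not supply the unitary shaping. The construction of
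\cite{ESK} is still the reference for general $n$ (see \cite{BKK}), and
we know of no other proof for all $n$.

\subsubsection{Summary of the proof}
We take one prime $p\equiv1$ modulo $m$ and $n$, and use it twice.
\begin{itemize}
\item The Gram matrix of the $n$ Gaussian periods of $p$ is $pI$ minus a
matrix with equal entries. Since $p$ is a norm from $\Z[\omega]$, adding
one complex constant to all the periods cancels that matrix.
\item Modulo a prime above $p$, the Galois action is trivial. A suitably
scaled nonzero code-matrix then becomes a nonzero element of a finite
field, so it is invertible.
\end{itemize}
No second prime, splitting of $n$, inertial degree or theorem on
division algebras is needed.

\subsubsection{Relation to earlier work}
The form of the code-matrices is the standard one \cite{SRS,ORBV}.
Taking $\gamma=u/u^*$ and clearing its denominator is the idea of
\cite{ESK}, and the stacking used for $T>n$ is from \cite{EKPKL}. The
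Gram matrix of the periods is classical; see \cite{BM} for a general
treatment. Affine changes of period bases have been used to obtain
self-dual bases of finite fields \cite{KNY} and well-rounded real
lattices \cite{DM}. Detecting non-norms at a tamely ramified prime is
also classical \cite[Ch.~V]{Serre}, and has been applied to space-time
codes, for example in \cite{LMM,BKK}. What we add is the complex shift,
which gives a unitary matrix for $n$ of either parity, and its pairing
with a unit-magnitude $\gamma$ defined at the same prime. We prove
everything that we need from these works.

\section{Meeting the Perfect-Code Conditions}

\subsection{The CDA structure}
Write $z^*$ for the complex conjugate of $z$, and let
$\F=\Q(\omega)$. Fix a prime
\[
p\equiv1\pmod{\operatorname{lcm}(m,n)},
\]
a primitive root $g$ modulo $p$, and $\zeta=e^{2\pi\imath/p}$. Besides
the existence of $p$ and $g$, we use two textbook facts \cite{IR,Wash}.
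\begin{itemize}
\item Because $p\equiv1\pmod m$, there is $\varpi\in\Z[\omega]$ with
$|\varpi|^2=p$. For $m=4$ this is the two-square theorem.
\item The cyclotomic field $\K=\Q(\omega,\zeta)$ is cyclic of degree
$p-1$ over $\F$, with generator $\sigma:\zeta\mapsto\zeta^g$. Its ring
of integers is $\Z[\omega,\zeta]$, so the localization of this ring at
a nonzero prime ideal is a discrete valuation ring.
\end{itemize}
Let $\LL$ be the fixed field of $\sigma^n$, a cyclic extension of $\F$
of degree $n$. Rows and columns will be indexed by $0,\dots,n-1$. For
nonzero $\gamma\in\F$ and for $\ell\in\LL$, put
\[
\Gamma=\begin{bmatrix}0&\gamma\\ I_{n-1}&0\end{bmatrix},\qquad
D(\ell)=\diag\bigl(\ell,\sigma(\ell),\dots,\sigma^{n-1}(\ell)\bigr).
\]
These matrices satisfy
\begin{equation}\label{eq:rel}
\Gamma^n=\gamma I,\qquad D(\ell)\,\Gamma=\Gamma\,D(\sigma(\ell)).
\end{equation}
The cyclic algebra $(\LL/\F,\sigma,\gamma)$ consists of the matrices
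\begin{equation}\label{eq:M}
M(\ul)=\sum_{j=0}^{n-1}\Gamma^jD(\ell_j),\qquad \ul\in\LL^n .
\end{equation}
The entry of $M(\ul)$ in row $j+k \bmod n$ and column $k$ is
$\sigma^k(\ell_j)$, multiplied by $\gamma$ if $j+k\ge n$. The entries
with a given $j$ form the $j$th \emph{layer}.

Given $\beta_0,\dots,\beta_{n-1}\in\LL$, let
$G=[\sigma^k(\beta_i)]_{i,k}$. We split $n^2$ symbols into row vectors
$\uf_j=[f_{j,0}\ \cdots\ f_{j,n-1}]$ and encode them as
\begin{equation}\label{eq:X}
X(\uf)=\sum_{j=0}^{n-1}\Gamma^j\diag(\uf_jG).
\end{equation}
For symbols in $\F$, this is $M(\ul)$ with
$\ell_j=\sum_if_{j,i}\beta_i$.

\subsubsection*{Requirements on $\gamma$ and $G$}
The following reduction is the usual one.

\begin{lem}\label{lem:req}
Let $u,d\in\Z[\omega]$ be nonzero and let $\gamma=u/u^*$. Suppose that
\begin{enumerate}
\item $M(\ul)$ is invertible for every nonzero $\ul\in\LL^n$;
\item $G$ is unitary and every $d\beta_i$ is an algebraic integer.
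\end{enumerate}
Then the code \eqref{eq:X} is perfect, with
$\delta=|d|^{-2n}|u|^{-2(n-1)}$.
\end{lem}

\begin{IEEEproof}
The code carries $n^2$ symbols. Its $j$th layer is $\uf_jG$ with the
last $j$ coordinates multiplied by $\gamma$. Since $|\gamma|=1$, the
encoding is unitary. Each entry is therefore a combination of
independent centered symbols with a coefficient vector of length one,
so it has the average energy of one symbol.

A difference of distinct code-matrices is $X(\uf)$ with
$0\ne\uf\in\Z[\omega]^{n^2}$. It equals $M=M(\ul)$ with $\ul\ne0$,
because $G$ is invertible. Hence $\det M\neq0$. By \eqref{eq:rel},
applying $\sigma$ to the entries of $M$ gives $\Gamma^{-1}M\Gamma$, so
$\det M\in\F$. Multiply column $0$ of $M$ by $d$ and the other columns
by $du^*$. All entries become algebraic integers, since $\gamma$ does
not occur in column $0$. Thus $d^n(u^*)^{n-1}\det M$ is a nonzero
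element of $\Z[\omega]$, and so has magnitude at least one.
\end{IEEEproof}

We now meet the two requirements in turn.

\subsection{A non-norm element of unit magnitude}

\begin{prop}\label{prop:gamma}
(\textit{Construction of $\gamma$}) Let $w$ have order $m$ in
$\F_p^\times$, and let $a$ be an integer with
\begin{equation}\label{eq:a}
(g-1)\,a= w-gw^{-1}\quad\text{in }\F_p .
\end{equation}
Put
\[
\gamma=\frac{a+\omega}{a+\omega^*}.
\]
Then $M(\ul)$ is invertible for every nonzero $\ul\in\LL^n$. Moreover,
$\gamma^t$ is a norm from $\LL$ to $\F$ only if $n\mid t$.
\end{prop}
\begin{IEEEproof}See Appendix~\ref{app:gamma}.\end{IEEEproof}

Such $w$ and $a$ exist because $m\mid p-1$ and $g\neq1$ in $\F_p$. The
statement about norms identifies $\gamma$ as a non-norm element in the
sense of \cite{ESK}; the proof that the code is perfect does not use it.

\subsection{A unitary generator matrix}
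Let $S$ be the subgroup of $n$th powers in $\F_p^\times$. The Gaussian
periods
\[
\eta_i=\sum_{y\in S}\zeta^{g^iy}
\]
depend only on $i$ modulo $n$, and $\sigma(\eta_i)=\eta_{i+1}$. In
particular they lie in $\LL$.

\begin{prop}\label{prop:G}
(\textit{Construction of $G$}) Put
\[
c=\frac{\varpi+1}{n},\qquad \beta_i=\frac{\eta_i+c}{\varpi}.
\]
Then $G=[\sigma^k(\beta_i)]_{i,k}=[\beta_{i+k}]_{i,k}$ is unitary.
\end{prop}
\begin{IEEEproof}See Appendix~\ref{app:G}.\end{IEEEproof}

\subsection{Minimum and non-minimum delay}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Take $\gamma$ and $G$ from Propositions~\ref{prop:gamma}
and~\ref{prop:G}. Each $n\varpi\beta_i=n\eta_i+\varpi+1$ is an algebraic
integer. Lemma~\ref{lem:req}, with $u=a+\omega$ and $d=n\varpi$, shows
that \eqref{eq:X} is an $n\times n$ perfect code with
\begin{equation}\label{eq:delta}
\delta=(n^2p)^{-n}\,|a+\omega|^{-2(n-1)} .
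\end{equation}

For $T=sn$, transmit $[X_1\ \cdots\ X_s]$, where the $X_b$ are
independent matrices of this code. Full rate, shaping and uniform energy
hold block by block. A nonzero difference has a nonzero block
$\Delta X_b$, and $\Delta X\Delta X^\dag\succeq\Delta X_b\Delta
X_b^\dag$. So the same $\delta$ is a lower bound for
$\det(\Delta X\Delta X^\dag)$.
\end{IEEEproof}

If $c\in\Z[\omega]$, we may take $d=\varpi$ and drop the factor
$n^{-2n}$ from \eqref{eq:delta}. We have not tried to maximize the
minimum determinant, and we claim no improvement in coding gain.

\section{Information theoretic consequences}
Two further properties of perfect codes are established in \cite{ESK}.
Both follow from the definition, and we include a proof for
completeness.

Consider the channel $Y=\nu HX+W$, where $H$ is $n_r\times n$ and known
to the receiver, and $W$ has independent $\mathcal{CN}(0,1)$ entries.
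At SNR $\rho$ and multiplexing gain $r$, we use a QAM or HEX
constellation whose size and peak energy are of order $\rho^{r/n}$, and
we take $\nu^2$ of order $\rho^{1-r/n}$.

\begin{thm}\label{thm:univ}
The codes of Theorem~\ref{thm:main} are information lossless \cite{HH}:
with white Gaussian symbols, the coded channel has the mutual
information of $T$ uses of $H$. They are also approximately universal
\cite{TV}: for every $\epsilon>0$ and all sufficiently large $\rho$, the
maximum-likelihood error probability is at most
$\exp(-\rho^{\epsilon/(2n)})$, uniformly over all $H$ with
\[
\det(I+\rho H^\dag H)\ge\rho^{r+\epsilon}.
\]
\end{thm}
\begin{IEEEproof}See Appendix~\ref{app:univ}.\end{IEEEproof}

No assumption is made on the fading statistics. Since $H$ may have zero
columns, the error bound also applies to the codes obtained by deleting
rows.

\section{Examples}

\begin{ex}
($2\times2$, QAM.) Take $\omega=\imath$, $p=5$, $g=w=2$, $a=1$ and
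$\varpi=1-2\imath$. Then $\gamma=\imath$ and $c=1-\imath$. With
$\theta=(1+\sqrt5)/2$ and $\alpha=1+\imath-\imath\theta$, we find
\[
\varpi\beta_0=\theta-\imath=\alpha\theta,\qquad
\varpi\beta_1=1-\theta-\imath=-\imath\alpha .
\]
This is the Golden code \cite{Golden}, up to transposition, a common
phase and a relabeling of the symbols.
\end{ex}

\begin{ex}
($4\times4$, HEX.) This case is not covered by \cite{ESK}. Take $p=13$,
$g=2$, $w=3$, $a=-2$ and $\varpi=3+4\omega$. Then $S=\{1,3,9\}$,
$c=1+\omega$, and
\[
\gamma=\frac{2-\omega}{2-\omega^*},\qquad
\beta_i=\frac{\zeta^{2^i}+\zeta^{3\cdot2^i}+\zeta^{9\cdot2^i}+1+\omega}
{3+4\omega}.
\]
\end{ex}

\begin{ex}
($5\times5$, QAM.) Take $\omega=\imath$, $p=41$, $g=22$, $w=9$, $a=4$
and $\varpi=4+5\imath$. Then
\[
\gamma=\frac{4+\imath}{4-\imath},\qquad
\beta_i=\frac{\eta_i+1+\imath}{4+5\imath}.
\]
\end{ex}

\section{Conclusion}
One prime $p\equiv1\pmod{\operatorname{lcm}(m,n)}$ supplies both
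ingredients of a perfect code. Its factorization $p=\varpi\varpi^*$
gives the shift that makes the periods orthogonal, and a primitive root
modulo $p$ gives the non-norm element. The same formulas serve for every
$n$ and for both constellations.

\appendices

\section{Proof of Proposition~\ref{prop:gamma}}\label{app:gamma}
\paragraph{Reduction to $\F_p$}
There is a ring homomorphism
\[
\phi:\Z[\omega,\zeta]\to\F_p,\qquad \omega\mapsto w,\quad\zeta\mapsto1 .
\]
Indeed, $w$ is a root in $\F_p$ of the minimal polynomial of $\omega$,
and $1$ is a root in $\F_p$ of $1+x+\dots+x^{p-1}$, the minimal
polynomial of $\zeta$ over $\F$. Extend $\phi$ to the localization $R$
at its kernel, a discrete valuation ring with fraction field $\K$. The
identity $\phi\circ\sigma=\phi$ holds on $\omega$ and $\zeta$. Hence
$\sigma$ preserves $R$, and the identity holds on all of $R$.

We have $\phi(\omega^*)=w^{-1}$. Equation \eqref{eq:a} gives
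\[
(g-1)(a+w^{-1})=w-w^{-1}\neq0,\qquad a+w=g\,(a+w^{-1}).
\]
Therefore $\gamma\in R$ and $\phi(\gamma)=g$.

\paragraph{Invertibility}
The polynomial $x^n-g$ is irreducible over $\F_p$. To see this, note
that a root $\tau$ satisfies $\tau^p=\xi\tau$, where
$\xi=g^{(p-1)/n}\in\F_p$ has order $n$. So $\tau$ has $n$ distinct
conjugates $\xi^k\tau$.

Let $\ul\ne0$. Dividing every $\ell_j$ by a nonzero $\mu\in\LL$
multiplies $M(\ul)$ on the right by $D(\mu)^{-1}$, which does not affect
invertibility. Choosing for $\mu$ an $\ell_j$ of least valuation, we may
assume that all $\ell_j$ lie in $R$ and that one of them is $1$. Since
$\phi\circ\sigma=\phi$, each $D(\ell_j)$ reduces to the scalar matrix
$\phi(\ell_j)I$. Thus
\[
\phi\bigl(M(\ul)\bigr)=P\bigl(\phi(\Gamma)\bigr),\qquad
P(x)=\sum_{j=0}^{n-1}\phi(\ell_j)\,x^j .
\]
The polynomial $P$ is nonzero and has degree less than $n$, so it is
invertible modulo $x^n-g$. As $\phi(\Gamma)^n=gI$, the matrix
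$P(\phi(\Gamma))$ is invertible. Hence $\phi(\det M(\ul))\ne0$, and so
$\det M(\ul)\ne0$.

\paragraph{Norms}
Suppose $\gamma^t=\prod_{k=0}^{n-1}\sigma^k(\mu)$ with $\mu\in\LL$.
Replacing $(t,\mu)$ by $(-t,\mu^{-1})$ if necessary, we may assume that
$\mu\in R$. Then $g^t=\phi(\mu)^n$. Since $g$ is a primitive root and
$n\mid p-1$, it follows that $n\mid t$.
\hfill$\Box$

\section{Proof of Proposition~\ref{prop:G}}\label{app:G}
Let $h=|S|=(p-1)/n$. Let $e_t=1$ if $n\mid t$, and $e_t=0$ otherwise.
As $k$ runs over $0,\dots,n-1$ and $y$ over $S$, the product $x=g^ky$
runs once over $\F_p^\times$. Consequently $\sum_k\eta_k=-1$, and
\[
\sum_{k=0}^{n-1}\eta_{k+t}\,\eta_k^*
=\sum_{z\in S}\ \sum_{x\in\F_p^\times}\zeta^{x(g^tz-1)}
=p\,e_t-h .
\]
Here the inner sum is $p-1$ if $g^tz=1$ and is $-1$ otherwise, and the
first alternative occurs for exactly $e_t$ values of $z$. Using
$nh=p-1$, we obtain
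\begin{align*}
\sum_{k=0}^{n-1}(\eta_{k+t}+c)(\eta_k+c)^*
&=p\,e_t-h-c-c^*+n|c|^2\\
&=p\,e_t+\frac{|nc-1|^2-p}{n}.
\end{align*}
The last term vanishes, because $nc-1=\varpi$. Dividing by
$|\varpi|^2=p$ gives $\sum_k\beta_{k+t}\beta_k^*=e_t$, that is,
$GG^\dag=I$.
\hfill$\Box$

\section{Proof of Theorem~\ref{thm:univ}}\label{app:univ}
After vectorization the coded channel has matrix $\nu(I_T\otimes H)U$
with $U$ unitary. A unitary matrix preserves the white Gaussian
distribution, which proves information losslessness.

The passage from a determinant bound to a distance bound is known
\cite{TV,EKPKL,OE}, and can be carried out as follows. Let $B$ be a
nonzero $n\times n$ block of $\nu\Delta X$. By unitary shaping and
\eqref{eq:delta}, there is a constant $C\ge1$, independent of $\rho$,
$H$ and $\Delta X$, such that
\[
B^\dag B\preceq C\rho I,\qquad |\det B|^2\ge C^{-1}\rho^{n-r}.
\]
Applying the inequality of arithmetic and geometric means to
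eigenvalues, and then these two bounds, we get
\begin{align*}
\Bigl(1+\tfrac1n\|HB\|_F^2\Bigr)^n
&\ge\det(I+B^\dag H^\dag HB)\\
&\ge|\det B|^2\det\bigl((C\rho)^{-1}I+H^\dag H\bigr)\\
&\ge C^{-n-1}\rho^{-r}\det(I+\rho H^\dag H)\\
&\ge C^{-n-1}\rho^{\epsilon}.
\end{align*}
For large $\rho$, therefore, $\|HB\|_F^2$ is at least a positive
constant times $\rho^{\epsilon/n}$. The pairwise error probability is at
most $\exp(-\|HB\|_F^2/4)$, and the number of code-matrices is
$O(\rho^{rT})$. The union bound completes the proof.
\hfill$\Box$

\end{document}
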